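# The thin set theorem does not imply the free set theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set is thin for a coloring of pairs if its pairs omit some color, and free if none of its pairs is colored by a third element of the set. The free set theorem for pairs ($\mathsf{FS}^2$) implies the thin set theorem for pairs ($\mathsf{TS}^2$), and Cholak, Giusto, Hirst and Jockusch asked whether the converse holds over $\mathsf{RCA}_0$. We answer negatively: there is an $\omega$-model of $\mathsf{TS}^2$ and of the Ramsey-type weak König's lemma ($\mathsf{RWKL}$) in which some stable coloring has no infinite free set. The model is obtained by forcing with trees of finite-injury constructions. The main step is a canonization theorem for these trees, proved with minimal closed sets of ultrafilters.

## 1. Introduction

This paper separates two basic weakenings of Ramsey's theorem for pairs. The separation holds over $\omega$-models, so it is unaffected by the amount of induction available and by the number of times the weaker theorem is applied.

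### 1.1. Thin sets and free sets

**Definition 1.1.** Let $f:[\omega]^2\to\omega$. A set $H$ is *thin* for $f$ if $f([H]^2)\neq\omega$. It is *free* for $f$ if $f(x,y)\notin H\smallsetminus\{x,y\}$ for all $x<y$ in $H$. The statements $\mathsf{TS}^2$ and $\mathsf{FS}^2$ assert that every such $f$ has an infinite thin set and an infinite free set, respectively. The coloring $f$ is *stable* if $\lim_y f(x,y)$ exists for every $x$.

Both theorems were introduced by Friedman [6]. Cholak, Giusto, Hirst and Jockusch [3] proved $\mathsf{RT}^2_2\to\mathsf{FS}^2\to\mathsf{TS}^2$ over $\mathsf{RCA}_0$ and asked whether the last implication reverses. Patey [14, Question 5.1] raised the question again. The standard weakness results apply to both theorems alike. Wang [15] showed that neither implies $\mathsf{ACA}_0$, and Liu and Patey [10] showed that neither implies the Erdős–Moser theorem.

We prove that $\mathsf{TS}^2$ does not imply $\mathsf{FS}^2$, even for stable colorings (Theorem 4.1). We make no claim about higher exponents, or about the thin set theorem for a fixed finite number of colors.

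### 1.2. Ramsey-type compactness and iteration

**Definition 1.2.** A set $H$ is *homogeneous* for an infinite tree $T\subseteq 2^{<\omega}$ if, for some $c<2$, there are arbitrarily long $\sigma\in T$ with $\sigma(i)=c$ for all $i\in H$ below $|\sigma|$. $\mathsf{RWKL}$ asserts that every such tree has an infinite homogeneous set.

Flood [5] introduced $\mathsf{RWKL}$, which can replace weak König's lemma in many Ramsey-theoretic arguments. It implies diagonal non-computability and the Ramsey-type graph coloring principles [1, 5]. Our model satisfies it as well.

Lerman, Solomon and Towsner [9] obtain separations over $\omega$-models by first building an instance and then adding solutions while preserving a fairness property. Patey [13] combined their method with bushy trees to separate bounded diagonal non-computability from Ramsey-type graph coloring. We build the instance and all the solutions together. A forcing condition describes every way in which the construction may continue, and the fairness property is part of its definition.

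Several ingredients have older sources.

- The two orders on our trees come from the method of true stages (see [11]). Related configurations govern the thin set theorems in the work of Cholak and Patey [4].
- Our use of minimal closed sets follows Gleason's irreducible maps [8] and the topological proofs of van der Waerden's theorem [2, 7].
- The counting argument in Lemma 3.5 is a standard density argument for trees (see [12]).

### 1.3. Notations

*Trees.* A tree $(Q,\le)$ is countable, rooted, of height $\omega$, and has no maximal node. We write $|q|$ for the height of $q$ and $q^-$ for its predecessor. A set is *dense* if it contains an extension of every node. An *observable* is a partial map $\varphi:Q\to2$ with dense domain whose values persist under $\le$.

*Histories.* In a *tree of histories*, the nodes are finite sequences of steps, numbered from $1$, and $\sqsubseteq$ is the prefix order. A step taken at $q$ is either a *push* or a *pop at* some non-root $p\le q$. The predecessor of the resulting node is $q$ in the first case and $p^-$ in the second. The nodes $\le q$ form the *stack* of $q$. A node which leaves the stack never returns to it.

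*Labels.* Fix a function $b$ with $b(n)\ge n$. For $n\geq1$, *block* $n$ consists of the *cells* $(n,c,i)$ with $c,i<b(n)$. The number $c$ is the *class* of the cell. A *label* consists of a finite set of classes, its *announcement*, and a partial function from cells to $\omega$, whose members are its *entries*. Block $n$ carries at most $n$ entries, with values below $b(n)$. A *wide* label may carry $2n$ entries in block $n$.

A *word* of length $n\ge1$ is the part of a label consisting of the announcement and the blocks below $n$. There is also an empty word. Words determine the basic open sets of labels.

## 2. Forcing with machines

A node of a machine is a stage of a finite-injury construction. The relation $q\sqsubseteq q'$ means that $q'$ is a later stage, and $q\le q'$ means moreover that the commitments made at $q$ have been kept. A pop abandons some commitments and makes new ones, described by a label.

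**Definition 2.1.** A *machine* consists of a function $b$, a tree $Q$, a partial order $\sqsubseteq$ containing $\le$, a finite set of *types*, and the following data.

- Each node $q$ has a finite oracle $X_q$, made of a coloring $f_q:[\operatorname{len}q]^2\to\omega$ and a fixed number of binary strings.
- Some non-root nodes are *gates*. A gate $p$ has a *rank* $R_p\geq1$, a finite set $C_p$ of classes, each of which has a type, and a finite set $A^t_p\ni0$ of *values* for each type $t$. An announcement is *admissible* at $p$ if it consists of at most $R_p$ classes from $C_p$, all of one type.
- For a gate $p$ and $q\ge p$, there is a node $\operatorname{pop}_p(q,w)$ for each finite label $w$. There is also an injective partial map $\operatorname{cell}_{p,q}$ from $\operatorname{len}q$ to the cells with class in $C_p$.

A node $q$ *hits* $(z,a)$ if $f_{q'}(z,y)=a$ whenever $q'\ge q$ and $\operatorname{len}q\le y<\operatorname{len}q'$. It *$t$-prepares* $z$ if $z\in A_p^t$ for all gates $p>q$. We require:

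- **(M1)** $q\sqsubseteq q'$ implies $X_q\subseteq X_{q'}$, and $q<q'$ implies $\operatorname{len}q<\operatorname{len}q'$. For each $n$, the nodes whose strings all have length at least $n$ are dense.
- **(M2)** For each $R$, the gates of rank at least $R$ are dense.
- **(M3)** $p^-\le\operatorname{pop}_p(q,w)$ and $q\sqsubseteq\operatorname{pop}_p(q,w)$.
- **(M4)** Suppose that the announcement of $w$ is admissible, has type $t$, and contains the class of $e=\operatorname{cell}_{p,q}(z)$. Suppose that $w(e)=a\in A_p^t$. Then $\operatorname{pop}_p(q,w)$ hits $(z,a)$ if $a>0$, and $t$-prepares $z$ if $a=0$.
- **(M5)** When defined, $\operatorname{cell}_{p,q}(z)$ lies in a block $\le z$. For each gate $p$ and each $n$, every sufficiently high $r\ge p$ has the following property. If $r\le q\sqsubseteq q'$, $p\le q'$ and $\operatorname{len}r\le z<\operatorname{len}q$, then $\operatorname{cell}_{p,q'}(z)$ is defined and lies in a block $\ge n$.

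The machine is *wide* if all of this holds for wide labels.

A machine *refines* another if there is a strictly increasing map $\iota$ from its tree to the other tree such that $X_q$ consists of $X_{\iota q}$ and possibly some further strings. For instance, the cone above a node is a refinement.

**Example 2.2.** The *initial machine* is a tree of histories. Each node $q$ carries a function $v_q:\operatorname{len}q\to\omega$, and the root carries $\langle0\rangle$. A push at $q$ sets $f(z,\operatorname{len}q)=v_q(z)$ for $z<\operatorname{len}q$ and appends $0$ to $v_q$. A pop at $p$ with label $w$ first replaces $v_q(z)$ by $w(z,0,0)$, whenever this is defined and $\operatorname{len}p\le z<\operatorname{len}q$, and then acts like a push.

There is one type and one class, and $b(n)=n$. Every non-root $p$ is a gate, of rank $|p|$, whose values are the numbers below $\operatorname{len}p$. We put $\operatorname{cell}_{p,q}(z)=(z,0,0)$ for $z\geq\operatorname{len}p$. Since $q\le q'$ implies $v_q\subseteq v_{q'}$, the axioms hold, and every branch produces a stable coloring.

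Every machine can defeat a potential free set. Below, computations with oracle $X_q$ are run for $\operatorname{len}q$ steps.

**Lemma 2.3.** *For every machine and index $e$, there is a node $q$ such that either $W_e^{X_q}$ is not free for $f_q$, or $\bigcup_{q'\ge q}W_e^{X_{q'}}$ is finite.*

*Proof.* Suppose that the second alternative never holds. Given a node $q_0$, choose a gate $p>q_0$ and a number $n$ exceeding all its values. By (M5), there are $q\ge p$ and a new element $z\ge\operatorname{len}p$ of $W_e^{X_q}$ whose cell lies in a block $\ge n$. Let $t$ be the type of its class.

If $q_0$ does not $t$-prepare a nonzero element of $W_e^{X_{q_0}}$, pop with the entry $0$ in this cell. The result extends $q_0$ and $t$-prepares $z$, and we start again from there.

There are finitely many types, so at some round $q_0$ does $t$-prepare such an element $a$. Then $a\in A^t_p$. Pop with the entry $a$, and extend the result until a large $y$ enters $W_e$. We obtain $a<z<y$ in $W_e$ with $f(z,y)=a$. ∎

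Our task is therefore to add thin sets while keeping the number of types finite. We need two elementary tools.

**Lemma 2.4 (Cohesiveness).** *Let $G_0\supseteq G_1\supseteq\cdots$ be dense subsets of a tree $Q$, and let $c_i:Q\to2$ for $i\in\omega$. There are observables $\psi_i$ and a set $G\subseteq G_0$ such that every $G\cap G_m$ is dense, and $c_i(q)=\psi_i(q)$ whenever $q\in G\cap\operatorname{dom}\psi_i$.*

*Proof.* Call $H$ *large above* $q$ if every $H\cap G_m$ is dense above $q$. When such a set is split in two, one part is large above some extension of $q$.

We build maximal antichains $I_i$, with a set $H_q$ large above each $q\in I_i$. Start with the root and $G_0$. Above $q\in I_{i-1}$, choose a maximal antichain of nodes $r>q$, each with a bit $d$ such that $H=H_q\cap c_i^{-1}(d)$ is large above $r$. Put $\psi_i=d$ above $r$. Then choose above $r$ a maximal antichain contained in $H\cap G_i$, and put its members into $I_i$, with the set $H$. The set $G=\bigcup_{i\ge0} I_i$ is as required. ∎

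**Definition 2.5.** Let $E$ be dense in a machine $\mathcal M$. The machine $\mathcal M^E$ is a tree of histories with a map $\iota$ into $\mathcal M$ sending root to root. There are two kinds of push at $q$:

- moving to a gate strictly above $\iota q$, which produces a gate;
- moving to a member of $E$ strictly above $\iota q$, which *selects* that member.

A pop at $p$ with label $w$ moves to a fixed node strictly above $\operatorname{pop}_{\iota p}(\iota q,w)$. All other data are pulled back along $\iota$. The axioms are inherited, so $\mathcal M^E$ refines $\mathcal M$.

## 3. Minimal systems of ultrafilters

This section does not mention machines. It concerns labels played in rows of decreasing index, which will correspond to pops at lower and lower gates.

**Definition 3.1.** A *tower* consists of a poset $\mathbb P$ and sets of *states* $S_l$, indexed by $l\le N$ or by all $l\in\omega$. A state in $S_{l-1}$ is a pair $(s,\gamma)$, where $s\in S_l$ and $\gamma$ is a label, called the label *in row* $l$. For each $s$, the labels $\gamma$ with $(s,\gamma)\in S_{l-1}$ are dense. Each $\pi\in\mathbb P$ determines a nonempty set $[\pi]$ at each level. This set decreases when $\pi$ is extended, and $(s,\gamma)\in[\pi]$ if and only if $s\in[\pi]$.

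We identify subsets of $S_l$ with clopen subsets of $\beta S_l$. A property of states holds *on* $V\subseteq\beta S_l$ if it holds almost everywhere for each ultrafilter in $V$.

A *$k$-request* is a function with at most $k$ entries, whose classes and values are below $k$. A *challenge* in row $l$ is a pair $(\sigma,\rho)$, where $\sigma$ is a word and $\rho$ maps $S_l$ to the $k$-requests for some $k$. We require that, for each $s$, some label contain both $\sigma$ and $\rho(s)$. An *answer* at $\mu\in\beta S_l$ is a point of $\beta S_{l-1}$ which projects to $\mu$ and on which the label in row $l$ contains $\sigma$ and $\rho(s)$.

A *system* is a sequence of closed sets $K_l\subseteq\beta S_l$, each meeting every $[\pi]$, such that every challenge at a point of $K_l$ has an answer in $K_{l-1}$. The spaces $\beta S_l$ form a system. By compactness and Zorn's lemma there is a minimal system, which we fix. Open sets and answers are henceforth taken in this system. The points all of whose projections belong to the system again form a system, so $K_{l-1}$ projects onto $K_l$.

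A function from states to cells, or to $k$-requests, is *far* on $V$ if, for each $n$, its cells lie in blocks $\ge n$ on $V$. A far request is consistent on $V$ with every word. We regard such a pair as a challenge, replacing the request by $\varnothing$ at the exceptional states. A far request is *listed* if it has the form
$$\{(\zeta_1(s),a_1),\dots,(\zeta_m(s),a_m)\},$$
where the $a_j$ are constants and each $\zeta_j$ has constant class.

The following *splitting* will be used often. Inside any nonempty open set there is a nonempty clopen set on which a given $\rho$ is the union of a constant request and a listed far request. To see this, first fix the number, classes and values of the entries. Then treat each entry in turn: either its cell is constant on a smaller nonempty clopen set, or it is far.

**Definition 3.2.** A *plan* from level $N$ to level $l$ is a finite rooted tree, with root at level $N$ and leaves at level $l$, together with:

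- a word $\sigma_i$, the *stem*, for each row $l<i\le N$;
- a nonempty clopen set $O_v\subseteq K_i$ for each vertex $v$ at level $i$;
- for each child $v'$ of a vertex $v$ at level $i$, a request $\rho_{v'}$, far on $O_v$, such that $O_{v'}$ is the set of answers to $(\sigma_i,\rho_{v'})$ at points of $O_v$.

We identify a vertex with its set. A *refinement* of a plan has the same shape, smaller sets and longer stems. A *fork* is a plan with one row.

All branches of a plan use the same stems. We may always shrink the root or lengthen the stems and recompute the other sets.

**Lemma 3.3 (Forcing).** *If $U$ is a nonempty open subset of a vertex $v$ of a plan, then some refinement has $O_v\subseteq U$ and has listed requests on the path to $v$. In a finite tower, every nonempty open subset of the top space $K_N$ contains some $K_N\cap[\pi]$.*

*Proof.* The first claim is clear for the root. Suppose that $v$ is at level $i-1$ and is not the root. By minimality, $U$ cannot be removed from $K_{i-1}$. Hence some challenge at some point of $K_i$ has all its answers in $U$. By compactness, this remains true on a neighborhood $V$, which lies in the parent of $v$.

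Split the request on a subset of $V$, and lengthen the word of the challenge to contain the constant part. This word is comparable with $\sigma_i$, and we take the longer of the two as the new stem. Continue with the parent, and finally recompute all the sets.

The second claim holds because $U$ cannot be removed from $K_N$. ∎

For the next two lemmas, the tower is infinite.

**Lemma 3.4 (Recurrence).** *For every nonempty open $U\subseteq K_l$, there are $N\geq l$, $\pi_0$ and clopen sets $Z_i\subseteq K_i$, for $l\le i\le N$, with $Z_N=K_N\cap[\pi_0]$ and $Z_l\subseteq U$. Each $Z_i$ with $i>l$ is partitioned into finitely many clopen pieces, and on each piece some challenge has all its answers in $Z_{i-1}$.*

*Proof.* Put $L_l=K_l\smallsetminus U$. For $i>l$, let $L_i$ consist of the points at which every challenge has an answer in $L_{i-1}$. These sets are closed. By minimality, some $L_N$ misses some $[\pi_0]$.

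Now work downwards. At each point of a clopen set $Z_i$ disjoint from $L_i$, some challenge has no answer in $L_{i-1}$, and this persists on a neighborhood. Take a finite subcover, make it disjoint, and let $Z_{i-1}$ be the resulting set of answers. ∎

**Lemma 3.5 (Synchronization).** *Let $U\subseteq K_l$ be nonempty and open, and let $B\ge2$. There are $N>l$ and a nonempty open $V\subseteq K_N$ such that every fork with $B$ leaves and root inside $V$ has a refinement which can be prolonged, without further branching, to a plan with all leaves inside $U$.*

*Proof.* Call a fork *bad* if it has no such refinement. Refinements of bad forks are bad. Suppose that every nonempty open set above level $l$ contains the root of a bad fork.

Apply Lemma 3.4, and call its top level $N_0$. For every $d$, there is a plan with leaves inside $Z_{N_0}$ which branches like the full $B$-ary tree of depth $d$, every branching being a bad fork. Indeed, start from $K_N\cap[\pi_0]$, where $N-N_0$ is the number of branchings required, and create one branching per row. Lemma 3.3 puts the leaf to be split inside the root of a bad fork. The other leaves follow the stem of that fork with the empty request.

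A *copy of depth $d'$* in this tree is a single leaf if $d'=0$. Otherwise it consists of a copy of depth $d'-1$ below each of the $B$ children of one branching. Let $a(d,d')$ be the largest density of a set of leaves containing no such copy. Then $a(d,0)=0$ and
$$a(d,d')\le\tfrac1B\,a(d-1,d'-1)+\bigl(1-\tfrac1B\bigr)\,a(d-1,d').$$
Hence $a(d,d')\to0$ as $d\to\infty$, for each $d'$.

Suppose that the leaves lie inside $Z_i$, where $i>l$. We claim that, if $d$ is large in terms of $d'$, then after refinement some copy of depth $d'$ can be prolonged into $Z_{i-1}$.

Refine each leaf into one piece of $Z_i$, and split the corresponding request. Let $k$ bound the finitely many challenges involved, and let $m$ exceed $kB^{d'}$ and the lengths of their words. Classify the leaves by their word and by their constant entries in blocks below $m$. The number of possibilities does not depend on $d$.

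Give every cell an independent random value below $k$. A constant request agrees with this assignment with probability at least $k^{-k}$. So a proportion of the leaves which is bounded below independently of $d$ have the same classification and mutually compatible constant requests. These leaves contain a copy of depth $d'$.

The constant requests of this copy agree below block $m$ and have fewer than $m$ entries in total. One word therefore contains all of them and extends the common word. Using this word as the stem, and the far parts as requests, proves the claim.

Iterating from a sufficiently large $d$, we reach $Z_l\subseteq U$ with a copy of depth $1$. Its branching is a bad fork, a contradiction. ∎

We now return from ultrafilters to finite objects. Fix a level $N$ and integers $n\ge k$, and consider a game starting from a state in $S_N$. Row $i$ is played as follows, at the state $s$.

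1. The opponent picks one of finitely many *options*. The available options may depend on earlier options, but not on the states. The options picked so far determine a challenge $(\sigma,\rho_0)$ with $\sigma$ of length $n$, and a function $F$ assigning to $s$ a finite set of cells containing $\operatorname{dom}\rho_0(s)$.
2. The opponent picks a $k$-request $\rho$ in blocks $\ge n$, avoiding $F(s)$.
3. The player moves to a state $(s,\gamma)$ with $\gamma$ containing $\sigma$, $\rho_0(s)$ and $\rho$.

A *play* consists of the options and states, and winning depends only on the play. Each winning play is assigned a number, its *use*. We always include in the winning condition that no exceptional state for $\rho_0$ occurs and that $F(s)$ lies in blocks $\geq n$.

**Lemma 3.6 (Finite strategies).** *Let $\mu_N\in K_N$. Suppose that, for all options and all successive answers $\mu_{N-1},\dots,\mu_0$ to their challenges, each $\rho_0$ is far at the point where it is used, and the player wins on $\mu_0$.*

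*Then, for $\mu_N$-almost every $s$, there are a finite set of winning plays from $s$ and $n'>n$ with the following property. Against requests $\rho$ in blocks below $n'$, the player can stay within this set and accompany each move $\gamma$ by an* output. *This is a word of length $n'$ containing $\sigma$, $\rho_0(s)$ and $\rho$, which agrees with $\gamma$ up to the use of every play in the set continuing this move.*

*Proof.* By induction on $i$, the player has a winning strategy from $\mu_i$-almost every state. Otherwise, one option and one function $s\mapsto\rho(s)$ defeat her almost everywhere. Since $n\ge k$ and $\rho_0$ is far, the request $\rho_0\cup\rho$ is almost everywhere consistent with $\sigma$. An answer to this challenge contradicts the induction hypothesis.

Finiteness is also proved by induction on the number of remaining rows. Fix a winning state and an option. For a request $\rho$, take a winning move $\gamma$ and a finite set of continuations. Let $m>n$ exceed their uses and the blocks of $\rho$ and $F(s)$. The same move serves every $\rho'$ which agrees with $\rho$ below block $m$: output $\gamma$ up to $m$, followed by the remaining entries of $\rho'$. The requests form a compact space in the pointwise topology, so finitely many moves suffice. ∎

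## 4. Main result

**Theorem 4.1.** *There is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{TS}^2+\mathsf{RWKL}$ containing a stable coloring $f:[\omega]^2\to\omega$ with no infinite free set in the model. In particular, $\mathsf{TS}^2$ does not imply $\mathsf{FS}^2$ over $\mathsf{RCA}_0$.*

Once a number has been put into a thin set, any later pop may change its limit color. The next theorem makes this color depend only on the gate, the announcement and boundedly many entries.

In the machine produced by the theorem, some classes of each gate are called *slots*. A *pattern* on an admissible announcement $\alpha$ of type $t$ is a partial function from the slots in $\alpha$ to $A_p^t$. The pattern of a label $w$ *in block $m$* is the map $\theta\mapsto w(m,\theta,0)$, restricted to announced slots and to values in $A_p^t$. Inadmissible announcements are read as $\varnothing$.

**Theorem 4.2 (Canonization).** *Let $D$ be dense in a machine $\mathcal M$. For each $x\in D$, let $n(x)\ge|x|$, and let $\varphi_{x,0},\varphi_{x,1},\dots$ be observables. There is a wide machine $\mathcal N$ with the same types, whose tree is a tree of histories, and a refinement map $\iota:\mathcal N\to\mathcal M$ preserving $\sqsubseteq$, with the following properties.*

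**(a)** *At every node there are two pushes. A* gate step *produces a gate, whose rank is the number of the step. A* mark step *from $q$ to $q'$ marks some $x\in D$ with $\iota q<x\le\iota q'$. If it is step $m$, then $\varphi_{x,j}(\iota q')$ is defined for $j<m$.*

**(b)** *To each gate $p$ corresponds a gate $p^*$ with $\iota(p^-)<p^*\le\iota p$ and $A_p^t\subseteq A_{p^*}^t$. Each class of $p$ has a* base *in $C_{p^*}$ of the same type. A value of $\operatorname{cell}_{p,q}$ whose class is a slot $\theta$ has the form $(m,\theta,0)$, where $m$ is a mark step after $p$. For $m>R_p$, the bound $b(m)$ exceeds all classes and values of $p$.*

**(c)** *For each gate $p$, admissible $\alpha$ and pattern $\xi$ on $\alpha$, there is a string $\kappa_p(\alpha,\xi)\in2^{R_p}$ with the following property. Suppose that $q\ge p$, that $x$ is marked at a step $m$ of $q$ after $p$, and that $w$ announces $\alpha$ and has pattern $\xi$ in block $m$. Then*
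$$\varphi_{x,j}\bigl(\iota\operatorname{pop}_p(q,w)\bigr)=\kappa_p(\alpha,\xi)(j)\qquad(j<R_p).$$

**(d)** *We have $\iota\operatorname{pop}_p(q,w)\ge\operatorname{pop}_{p^*}(q^*,w^*)$, where $q^*\sqsupseteq\iota q$ and $w^*$ admissibly announces the bases of $\alpha$. Each $c\in C_{p^*}$ is the base of a slot $\hat c$ such that, in the situation of* (c),

- *$w^*(n(x),c,0)=\xi(\hat c)$ whenever $\xi(\hat c)$ is defined;*
- *$\operatorname{cell}_{p,q}(z)=(m,\hat c,0)$ implies $\operatorname{cell}_{p^*,q^*}(z)=(n(x),c,0)$.*

Sections 4.1–4.3 prove Theorem 4.2. Sections 4.4 and 4.5 use it to add solutions, and Section 4.6 builds the model. Throughout, *generic* means generic over a countable model of enough set theory containing the countable objects already constructed.

### 4.1. Predicting the effect of pops

An observable may depend on entries whose location is determined only by the time of a future pop. To refer to such entries in advance, we add one *spare cell* to each block. Spare cells do not count towards the bound on the number of entries, and $\mathcal M$ ignores them. We assign classes and owners to them so that each gate $p$ owns infinitely many spare cells of each class, all in blocks $\ge|p|$. Section 3 applies unchanged to labels using any prescribed set of spare cells.

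Let $\mathbb P$ consist of the pairs $\pi=(P,r)$, where $P=(p_1<\dots<p_N)$ is a possibly empty chain of gates with $R_{p_i}\ge i$, and $r$ is a node $\ge p_N$. We say that $\pi$ has $N$ *rows*. An extension of $\pi$ extends $r$ and may append gates lying strictly above $r$.

For a tuple of words $u=(u_1,\dots,u_N)$, one of the given observables $\varphi$, and $1\le l\le N+1$, we define a relation $\pi,u\Vdash\varphi^l=d$. It predicts the value of $\varphi$ after popping $p_N,\dots,p_l$ in turn.

**Lemma 4.3.** *The relation can be defined so that:*

1. *It depends only on $u_l,\dots,u_N$, and ignores spare cells with no owner in $P$. For $l=N+1$, it says that $\varphi(r)=d$.*
2. *It is consistent, and persists when $\pi$ and the words are extended, with arbitrary words in the new rows.*
3. *Each $\varphi^l$ can be decided by extending $r$ and the words.*

*Proof.* We use induction on $N$. The case $l=N+1$ is prescribed. Let $N\geq1$ and $P^-=(p_1,\dots,p_{N-1})$. We form a finite tower whose labels use only the spare cells owned by $P^-$. Write $\bar u_i$ for $u_i$ with its other spare entries deleted.

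The states in $S_N$ are the nodes $q\ge p_N$. The poset of the tower consists of the same nodes, with $[r]=\{q:q\ge r\}$. The states in $S_{N-1}$ are the pairs $(q,w)$ with $w$ finite. For each such pair, fix a generic branch $G(q,w)$ through $\operatorname{pop}_{p_N}(q,w)$. Labels in lower rows must be generic over this branch and the preceding labels.

By induction, a state in $S_{l-1}$ determines a bit $\operatorname{val}(\varphi,l)$. It is the value forced, relative to $P^-$, by a node of $G(q,w)$ and initial segments of the labels.

Fix a minimal system for this tower. The height of $q$ is unbounded at every point, because removing the states with $|q|\le m$ leaves a system. Thus there are everywhere far cell functions of each class. Any cell function which is far on a clopen set can be made everywhere far by changing it outside that set.

To each row $i$ and each spare cell $e$ owned by $p_N$, we shall assign an everywhere far function $\zeta_{i,e}$ on $S_i$, with the class of $e$. A word $u_i$ then gives a far request $\rho_{i,u_i}$, which places each entry $u_i(e)$ at $\zeta_{i,e}(s)$. In case of collision, the earliest $e$ carrying an entry has priority.

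Let $\Pi(r,u)$ be the plan with one branch, root $K_N\cap[r]$, stems $\bar u_i$ and requests $\rho_{i,u_i}$. We declare that $(P,r),u\Vdash\varphi^l=d$ if $\operatorname{val}(\varphi,l)=d$ on its vertex at level $l-1$.

Property 1 and consistency are immediate, as is persistence for fixed $P$. If $r<p_N$, every branch $G(q,w)$ passes through $r$. Hence statements forced by $(P^-,r),u$ remain forced when $p_N$ is appended. This gives property 2.

We assign the functions $\zeta_{i,e}$ in stages, treating each quadruple $(r,u,\varphi,l)$ in turn. First complete the assignment arbitrarily on the blocks occupied by $u$. By Lemma 3.3, refine $\Pi(r,u)$ so that $\operatorname{val}(\varphi,l)$ is constant at level $l-1$. Let $\sigma_i$ and $\rho_i$ be the new stems and listed requests, for $i\ge l$. Choose $r'\ge r$ with $K_N\cap[r']$ inside the new root.

To form $u_i'$, continue $u_i$ by the remaining blocks of $\sigma_i$. Then put the values of $\rho_i$ in later, unassigned spare cells of $p_N$ of the right classes, and assign to these cells the corresponding cell functions of $\rho_i$. On the refined plan, $\rho_i$ is compatible with $\rho_{i,u_i}$, since its answers contain both. Thus $\rho_{i,u'_i}\supseteq\rho_i$ there. So the sets of $\Pi(r',u')$ lie inside those of the refined plan down to level $l-1$, which proves property 3. ∎

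The predictions can be carried out by a finite procedure, which we call *popping the top row*. Fix $\pi=(P,r)$, finitely many observables, integers $n\geq k$, and a finite set of words of length $n$. In the tower just constructed, consider the following game.

- The option in row $i$ is one of these words $u_i$.
- Its challenge is $(\bar u_i,\rho_{i,u_i})$.
- $F(s)$ consists of the cells $\zeta_{i,e}(s)$, for $e$ owned by $p_N$ in a block below $n$.
- The player wins if $\operatorname{val}(\varphi,l)=d$ whenever $\pi,u\Vdash\varphi^l=d$ for one of the chosen observables and $l\le N$.
- The use is a length sufficient to force these values along $G(q,w)$.

Lemma 3.6 applies at every point of $K_N\cap[r]$. It provides a node $q\ge r$ before any word is revealed. Given $u_N$ and no extra request, it provides a finite label $w\supseteq\bar u_N$. Take $r'\ge\operatorname{pop}_{p_N}(q,w)$ on $G(q,w)$ high enough for the finitely many remaining plays.

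Then $(P^-,r')$ and the outputs in the lower rows force every chosen statement with $l\le N$ that $\pi,u$ forced. Entries in spare cells unused by this tower, whether in $u_i$ or requested by the opponent, are simply copied into the outputs. By property 1, this does not affect the statements forced.

### 4.2. Designing a gate

We now use an infinite tower, with all spare cells and the poset $\mathbb P$. A state in $S_l$ is a tuple $(x,h,(\gamma_i)_{i>l})$. Here the filter $h\subseteq\mathbb P$ and the labels are jointly generic for the finite-support product, and $x\in D$ lies on the branch determined by $h$. The state belongs to $[(P,r)]$ if $(P,r)\in h$ and $r<x$.

By Lemma 4.3, each state in $S_{l-1}$ determines the bits $\operatorname{val}(\varphi,l)$. From now on, $(K_l)$ is a minimal system for this tower. As before, $|x|$ is unbounded at every point.

A *context above $l$* is a pair $(\pi,u)$, where $\pi$ has at least $l$ rows and $u$ gives a word in each of its rows above $l$. It determines a nonempty clopen set $[\pi,u]\subseteq K_l$. It is *safe* for $V\subseteq K_l$ if $V$ meets $[\pi',u']$ for every extension $(\pi',u')$. Extensions of safe contexts are safe.

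**Lemma 4.4.** *Every nonempty open $V\subseteq K_l$ has a safe context. If $V\subseteq[\pi]$, the context can be taken to extend $\pi$.*

*Proof.* Suppose that there is none, and apply Lemma 3.4 to $V$. Build an increasing sequence of contexts extending $\pi_0$, whose words in rows $l<i\le N$ converge to labels $\Gamma_i$. For each tuple of words $(v_i)_{l<i\le N}$, devote a stage to the following action. Overwrite the beginnings of the current words by the $v_i$, extend to a context disjoint from $V$, and restore the beginnings.

By compactness, some point of $Z_N$ satisfies all these contexts above level $N$. Descend from it using the challenges of Lemma 3.4. In row $i$, separate the request at the current point into its constant and far parts. Let $v_i$ contain the constant part and the word of the challenge. By compactness, there is an answer which contains every initial segment of $\Gamma_i$ overwritten by $v_i$.

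We reach a point of $V$ lying in a context disjoint from $V$, a contradiction. The last assertion holds because a safe context is compatible with $\pi$. ∎

**Lemma 4.5.** *Let $(\pi,u)$ be safe for an open $V\subseteq K_l$, where $\pi$ has $N$ rows. Let $1\le R\le N$, and let $A$ be a nonempty finite set of values. There are:*

- *$N'>N$ and an extension $\pi'$ of $\pi$, whose $N'$th gate we call $p^*$;*
- *a nonempty clopen set $V'\subseteq K_{N'}\cap[\pi']$;*
- *a finite set $F$ of cell functions of constant class, far and pairwise distinct on $V'$, containing $s\mapsto(n(x),c,0)$ for every $c\in C_{p^*}$;*

*with the following property. For each $\beta$ admissible at $p^*$ and each $S\subseteq F$ of size at most $R$, there is a plan with root $V'$ and leaves inside $V$. Its stems extend $u$, and its top stem announces $\beta$. It has a branch for each partial function $\xi:S\to A$. The first request of this branch contains $\xi$ and uses only cells from $F$, and $(\operatorname{val}(\varphi_{x,j},N'))_{j<R}$ is constant on its vertex at level $N'-1$.*

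We call these data a *design* from $V'$ to $V$.

*Proof.* Apply Lemma 3.3 to the plan from $K_N$ with empty stems and requests. We obtain a plan with one branch and leaf inside $V\cap[\pi,u]$, whose stems we may take to extend $u$. Apply Lemma 3.5 to its root, with $B=(|A|+1)^R$, obtaining $N'$ and $V'$. The set $V'$ meets $[\pi]$. By Lemma 4.4, we may shrink it inside some $[\pi']$, where $\pi'$ extends $\pi$ and has at least $N'$ rows. Put the prescribed functions into $F$.

To *process* a pair $(\beta,S)$, form the fork whose stem announces $\beta$ and whose requests are the partial functions $\xi:S\to A$, with repetitions if necessary. Synchronize it, and continue each leaf by the plan above. Refine the result to fix the required values on each branch. Adding $\xi$ to the first request of its branch changes none of the sets.

Shrink the root until the first requests are listed, and any two cell functions seen so far are either equal on the root or distinct on it. Identify equal functions. Let $F(\beta,S)$ consist of the functions in these first requests, and add them to $F$. Replace $V'$ by the new root, restricting all earlier plans.

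For each $\beta$, process $(\beta,\varnothing)$. Whenever $(\beta,S)$ has been processed and $|S|<R$, also process $(\beta,S\cup\{\zeta\})$ for each $\zeta\in F(\beta,S)\smallsetminus S$. This terminates.

Given an arbitrary $S\subseteq F$ of size at most $R$, take a maximal $S'\subseteq S$ such that $(\beta,S')$ was processed. Then $S\smallsetminus S'$ is disjoint from $F(\beta,S')$. For $\xi:S\to A$, use the branch of $\xi\restriction S'$ and add the remaining entries of $\xi$ to its first request. ∎

### 4.3. The construction

We define $\mathcal N$ by induction on histories. A history $q$ carries a condition $\pi=(P,r)$, with $\iota q=r$, and a length $n$. At the root, $P$ is empty and $r$ is the root of $\mathcal M$.

The gates on the stack of $q$ have *stop rows* $l_1<\dots<l_J$. The $j$th of them, say $p$, has a design from $V_j\subseteq K_{l_j}$ to $V_{j-1}$, and $p^*$ is the $l_j$th member of $P$. Here $l_0=0$ and $V_0=K_0$. The classes of $p$ are those of $C_{p^*}$, each its own base, together with one slot for each member of $F$ whose class lies in $C_{p^*}$. That class is the base of the slot. An admissible $\alpha$ determines a plan of the design, through its set of bases and its set of slots. We let $\kappa_p(\alpha,\xi)$ be the constant value on the branch $\xi$.

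A *move* at $p$ is a wide label of $\mathcal N$ with an admissible announcement, of which we retain only the entries having an announced class and a value of its type. A *scenario* consists of one move for each gate on the stack.

The history also carries a *script*, assigning to each scenario words $u_i$ of length $n$ in all rows of $\pi$. The word $u_i$ depends only on the moves at gates $j$ with $l_j\ge i$.

Finally, gate $j$ has an injective partial *address* map from the cells in blocks below $n$, spare cells included, to the cells of $\mathcal N$. This map depends only on the moves at gates above $j$. The base of the class of an address is the class of the cell.

We maintain the following conditions in every scenario.

- **(I1)** If the move at gate $j$ has an entry at the address of $e$, then $u_{l_j}$ has the same value at $e$.
- **(I2)** The words in rows $l_{j-1}<i\le l_j$ extend the stems of the plan determined by the announcement at gate $j$.
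- **(I3)** $(\pi,(u_i)_{i>l_J})$ is safe for $V_J$.
- **(I4)** Suppose that $x$ was marked at a step $m$ after the $j$th gate $p$, and that the move at $p$ announces $\alpha$ and has pattern $\xi$ in block $m$. Then $\pi,u\Vdash\varphi_{x,d}^{\,l_j}=\kappa_p(\alpha,\xi)(d)$ for $d<R_p$.

At step $m$, let $k$ exceed $2m$ and all classes and values of the gates on the stack. We shall have arranged that $n\ge k$. When a stop row is lengthened, the *ordinary address* of a new cell $e$ of class $c\in C_{p^*}$ is $(m,c,i)$, where $i$ codes $e$. To *pad* the script is to lengthen it, give the new cells their ordinary addresses, and copy the corresponding entries of the moves. Padding preserves the invariants.

#### 4.3.1. Gate steps

Let $q$ be the current history. For the new gate $p$, let $A_p^t$ consist of $0$ and the numbers $z<\operatorname{len}q$ which $\iota q$ $t$-prepares.

Extend the context in (I3) so that it has at least $m$ rows. Apply Lemma 4.5 with $R=m$ and $A=\bigcup_tA_p^t$. The new stop row is $N'$. Choose a safe context for $V'$ extending $\pi'$, and use its condition and its words above row $N'$. In rows $l_J<i\le N'$, use the stems determined by the announcement at $p$. Pad to a common length. The new gate receives no addresses during this step.

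All old words have been extended, so (I4) persists by Lemma 4.3.

#### 4.3.2. Mark steps

By (I3), choose a point of $V_J$ in the current context, and consider the following game from level $l_J$.

An option specifies a word which the script can produce in the current row. At a stop row, it also specifies an announcement $\alpha$ and a pattern $\xi$. The words must extend the stems of the plan for $\alpha$. The requests $\rho_0$ follow the branch $\xi$ of that plan. At a stop row, $F(s)$ consists of the values of the functions of the design, and in other rows it is $\operatorname{dom}\rho_0(s)$.

The player wins if, at each stop row, these functions take distinct values and the bits $\operatorname{val}(\varphi_{x,d},l_j)$ agree with $\kappa_p(\alpha,\xi)$. The use is a length sufficient to force these bits, together with some member of $h$.

Each design leads from $V_j$ into $V_{j-1}$, so Lemma 3.6 applies. Choose a starting state $(x,h,(\gamma_i)_{i>l_J})$ in the current context, and mark $x$. Extend $\pi$ within $h$ far enough for the finitely many plays and so that $x\le r$. Above row $l_J$, use the initial segments of the $\gamma_i$ of length $n'$. In the other rows, use the outputs of the strategy.

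At a stop row, the cell of $F(s)$ belonging to the slot $\theta$ receives the address $(m,\theta,0)$. The other new cells receive ordinary addresses. The move at that gate supplies $\alpha$, its pattern $\xi$ in block $m$, and, through the ordinary addresses, the request $\rho$. In the other rows, $\rho$ is empty.

Rows are played downwards, so words and addresses depend only on the permitted moves. The winning condition gives (I4) for $x$, and the other invariants persist.

#### 4.3.3. Pops

Suppose that we pop at the $j$th gate $p$ with label $w$. Ignore the entries of $w$ in blocks $\ge m$, and fix the empty move at every higher gate. Pop the top row repeatedly, as in Section 4.1, until row $l_j$ has been popped. Each time, the options are all the words which the script can produce, the observables are those in (I4), and the outputs form the new script.

In a remaining stop row $i$, a new cell $e\in F(s)$ equals $\zeta_{i,e'}(s)$ for an earliest spare cell $e'$ owned by the popped gate. Transfer the address of $e'$, if any, to $e$. Give the other new cells ordinary addresses, through which the move supplies $\rho$. The priority rule defining $\rho_{i,u_i}$ preserves (I1). Conditions (I2) and (I4) persist as well.

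The label $w$ is first consulted when row $l_j$ is popped, after the node $q^*$ for that row has been chosen. We make all earlier choices independently of $w$. We may therefore define
$$\operatorname{cell}_{p,q}(z)=\text{the address of }\operatorname{cell}_{p^*,q^*}(z)\qquad(z<\operatorname{len}q).$$

Every popped gate of $\mathcal M$ lies strictly above $\iota(p^-)$. By (M3), the resulting context above $l_{j-1}$ extends the one carried by $p^-$. Hence (I3) holds.

#### 4.3.4. Closing a step

Let $n_0$ be the current length. Extend $r$ strictly, so that $|r|\ge n_0$ and all strings in $X_r$ have length at least $m$. Make $r$ high enough for (M5) with parameters $p^*$ and $n_0$, for each gate $p$ on the stack. At a mark step, also decide the first $m$ observables of the mark. Finally, pad to a length exceeding $\operatorname{len}r$ and the bound $k$ for the next step.

A pop depends on $w$ only through its admissible announcement and its entries at addresses, and we identify labels which agree on these. There are then finitely many histories of each length. We may thus choose the function $b$ of $\mathcal N$ so that $b(m)$ accommodates all addresses, classes and values occurring by step $m$.

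#### 4.3.5. Verification

Axioms (M1)–(M3) and properties (a) and (b) hold by construction. Property (c) follows from (I4) and Lemma 4.3(1), since $l_j-1$ rows remain after the pop.

By (I1) and (I2), the label $w^*$ used in row $l_j$ announces the bases of $\alpha$ and contains the addressed entries of the move in all non-spare cells. So (M4) is inherited from $\mathcal M$, given our definition of $A_p^t$. For (d), let $\hat c$ be the slot of the function $s\mapsto(n(x),c,0)$. This cell is not spare, so it never loses its address.

It remains to check (M5). An address in block $m$ is first given to a cell in a block $\ge m$, and is transferred only to later cells. This gives the upper bound.

For the lower bound, let $p<r\le q\sqsubseteq q'$ be nodes of $\mathcal N$ with $p\le q'$, and let $\operatorname{len}r\le z<\operatorname{len}q$. Let $n_0$ be the length at which the step producing $r$ was closed. By (M5) in $\mathcal M$, the cell $e=\operatorname{cell}_{p^*,q'^*}(z)$ is defined and lies in a block between $n_0$ and $z$. It was therefore appended to the script between the closing of $r$ and the end of $q$.

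At that time, $e$ received an address in the block of the current step, unless it was assigned the address of a spare cell $e'$. In that case, the owner of $e'$ was popped between $r$ and $q$, so it lies above $\iota r$. Hence $e'$ also lies in a block $\ge|\iota r|\ge n_0$, and the same argument applies inductively to $e'$.

Thus $e$ has an address in a block $\ge|r|$. It keeps this address because it is not spare. This completes the proof of Theorem 4.2. ∎

### 4.4. Forcing thin sets

Fix a machine $\mathcal M$ and a functional for a coloring $g:[\omega]^2\to\omega$. Let $y(q)\le\operatorname{len}q$ be the largest number up to which $X_q$ computes all values of $g$. Assume that $y$ is unbounded above every node.

**Lemma 4.6.** *Some refinement of $\mathcal M$ has a new string $Y_q$, and there is a color which $g$ omits on $[Y_q]^2$ at every node $q$.*

Here a string is identified with the finite set it describes. The strings we construct end at their last $1$, so (M1) will make their union infinite.

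*Proof.* **Step 1: limit colors.** The nodes $q$ with $y(q)>y(q^-)$ are dense. Apply Lemma 2.4 to this set and to the binary digits of $g(a,y(q))$, for all $a$, with digit $0$ when $a\ge y(q)$. We obtain a dense subset $D$ and observables $\chi_{a,j}$.

For $x\in D$, put $\varphi_{x,j}=\chi_{y(x),j}$ and $n(x)=|x|$. Call the bits $\varphi_{x,j}(r)$ the *color of $x$ at $r$*. We have:

$(*)$ If $x,x'\in D$ and $x\sqsubseteq r<x'$, then $y(x)<y(x')$, and the digits of $g(y(x),y(x'))$ agree with the color of $x$ at $r$.

Let $\mathcal N$ and $\kappa$ be given by Theorem 4.2. A color *avoids* a binary string if it disagrees with that string somewhere.

**Step 2: isolating the exceptional slots.** We shall pass to cones, discard gates and lower ranks, always preserving (M2). Call a set of gates *rich* if it satisfies (M2) for the lowered ranks. When a rich set is split into finitely many parts, one part is rich above some node. In this step, $R_p$ and admissibility refer to the original ranks. We always discard gates whose rank is too small for the strings under consideration.

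Choose a string $\eta$ of length $1$ and pass to a cone in which the mark steps giving their new mark a color avoiding $\eta$ are dense. Lengthen $\eta$ by one bit so that, on a rich set of gates above some node, $\kappa_p(\varnothing,\varnothing)$ avoids $\eta$.

Now treat each original type $t$ in turn. Call $p$ *$m$-good* if every set $\alpha_0$ of at most $m$ classes of type $t$ is contained in an admissible $\alpha$ such that every pattern on $\alpha_0$ extends to a pattern $\xi$ on $\alpha$ with $\kappa_p(\alpha,\xi)$ avoiding $\eta0$.

*Case 1: for no $m$ are the gates which fail to be $m$-good rich above a node.* Lower the rank of each gate to the largest $m$, not exceeding its current rank, for which it is $m$-good. Richness is preserved. Before executing a pop of type $t$, replace its announcement $\alpha_0$ by the corresponding $\alpha$. In the block of each mark step after the gate, replace the pattern by the corresponding extension. Replace $\eta$ by $\eta0$.

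*Case 2: for some $m$, these gates are rich above a node.* Keep only these gates, in that cone. Each has a set $\alpha_0$ of at most $m$ classes with the following property. For every admissible $\alpha\supseteq\alpha_0$, there is a pattern $\xi_\alpha$ on $\alpha_0$ such that $\kappa_p(\alpha,\xi)$ extends $\eta0$ for all $\xi\supseteq\xi_\alpha$.

Introduce $m$ new *special types*, with the values of type $t$, and give the slots in $\alpha_0$ distinct special types. Lower the ranks by $m$. Before executing a pop whose announcement $\alpha'$ still has type $t$, replace it by $\alpha=\alpha'\cup\alpha_0$. In the block of each mark step after the gate, replace the pattern $\xi'$ by $\xi'\cup\xi_\alpha$. Pops of a special type are executed unchanged. Replace $\eta$ by $\eta1$.

These modifications produce wide labels and preserve the entries relevant to (M4). So, reading inadmissible announcements as $\varnothing$, we still have a machine. Its set $T$ of special types is finite, and each gate has at most one class $\theta_\tau$ of type $\tau\in T$. After any pop which is not of a special type, every mark made after the gate has a color avoiding $\eta$.

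Choose $L$ with $2^{L-|\eta|}>2|T|$, and truncate colors to $L$ bits. Apply Lemma 2.4 to the gates and to the bits of $\kappa_p(\{\theta_\tau\},\theta_\tau\mapsto a)$, for $\tau\in T$ and $a\in\omega$, taking these bits to be $0$ where they are undefined. After discarding more gates, we obtain $L$-tuples of observables $\psi_{\tau,a}$ with
$$\kappa_p(\{\theta_\tau\},\theta_\tau\mapsto a)=\psi_{\tau,a}(p)\tag{1}$$
whenever both sides are defined. Call this machine $\mathcal N'$.

**Step 3: controlling the prepared numbers.** By (1), a special pop gives a color depending on the value used. We must restrict these values while still being able to prepare every number.

Let $D'$ consist of the nodes $x$ of $\mathcal N'$ produced by a mark step, of number $n(x)\ge L$, which gives its mark a color avoiding $\eta$. Denote that mark by $\check x\in D$. The set $D'$ is dense.

For $x\in D'$ and $\tau\in T$, define an $L$-tuple of observables as follows. Suppose that $x\sqsubseteq q$, and consider the least node on the stack of $q$ having $x$ as a prefix. If it was produced by a pop from $q_0$ at a gate $p$ of $\mathcal N'$, and some $z$ satisfies $\operatorname{cell}_{p,q_0}(z)=(n(x),\theta_\tau,0)$, the tuple is $\psi_{\tau,z}(q)$. In every other case in which $q$ is not a proper prefix of $x$, the tuple is zero.

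Apply Theorem 4.2 to $\mathcal N'$ and $D'$, with these $L|T|$ observables followed by constant ones. We obtain a machine $\mathcal P$ and strings $\kappa'_p$. Pass to a rich set of gates above some node on which, for each $\tau$, the presence of $\theta_\tau$ at $p^*$ is constant, and so are
$$u_\tau=\kappa_{p^*}(\{\theta_\tau\},\theta_\tau\mapsto0),\qquad v_\tau=\text{the $\tau$-part of }\kappa'_p(\{\hat\theta_\tau\},\hat\theta_\tau\mapsto0).$$
Choose $\eta^*\supseteq\eta$ of length $L$, different from all $u_\tau$ and $v_\tau$.

Give the slot $\hat\theta_\tau$ a new type $\hat\tau$, with values
$$A_p^{\hat\tau}=\{0\}\cup\{a\in A_p^\tau:\psi_{\tau,a}(p^*)=v_\tau\}.$$
Lower the ranks by one, and modify pops as follows, where $m$ ranges over the mark steps after the gate.

- For a nonempty announcement of type $\tau$, add $\hat\theta_\tau$ to it, and put $0$ in every cell $(m,\hat\theta_\tau,0)$.
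- For the announcement $\{\hat\theta_\tau\}$, put $0$ in each such cell which does not carry a value from $A_p^{\hat\tau}$.

As before, inadmissible announcements are read as $\varnothing$. Call the result $\mathcal P'$.

To see that $\mathcal P'$ is a machine, only preparation for type $\hat\tau$ needs checking. Suppose that $z$ has the cell $(m,\hat\theta_\tau,0)$, that this cell receives $0$, and that step $m$ marks $x$. By (d), $z$ is the number used in the observables of $x$. By (c), $\psi_{\tau,z}=v_\tau$ at the image of the resulting node. This node also $\tau$-prepares $z$. Hence $z\in A_p^{\hat\tau}$ for every gate $p$ above it.

Consider now any pop of $\mathcal P'$, and any $x$ marked after its gate. If the announcement has neither a type $\tau$ nor a type $\hat\tau$, then (d) and Step 2 show that the new color of $\check x$ avoids $\eta$. Otherwise, by (d), the corresponding pop of $\mathcal N'$ announces $\{\theta_\tau\}$ and carries a value from $A_p^{\hat\tau}$ in $(n(x),\theta_\tau,0)$. By (1), the new color of $\check x$ is $u_\tau$ or $v_\tau$. In all cases it avoids $\eta^*$.

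**Step 4: the thin set.** Let $E$ consist of the nodes of $\mathcal P'$ produced by mark steps, and form $(\mathcal P')^E$. Whenever a node with mark $x$ is selected, put $y(\check x)$ into $Y$.

At every history of this machine, each selected $\check x$ has a color avoiding $\eta^*$. Indeed, this holds at the time of selection and persists under pushes. After a pop at $p$, the marks selected before $p$ keep their color from $p^-$, and the others are covered by Step 3.

By $(*)$, the set $Y$ is enumerated in increasing order, and no value of $g$ on $[Y]^2$ has binary digits beginning with $\eta^*$. Selections are dense, so (M1) holds for the new string. ∎

### 4.5. Forcing homogeneous sets for trees

Fix a functional for a binary tree $T$. Let $y(q)\le\operatorname{len}q$ be the largest level up to which $X_q$ computes a tree with all levels nonempty, or $0$ if there is none. Assume that $y$ is unbounded above every node.

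**Lemma 4.7.** *Some refinement has a new string $Y_q$, and there is $c<2$ such that, at every node $q$, some member of $T$ of length $y(q)$ equals $c$ at all its positions in $Y_q$.*

*Proof.* Let $g(a,y)$ be bit $a$ of the leftmost member of $T$ of length $y$, and carry out Step 1 above. Pass to the cone above a gate $p$ of $\mathcal N$. Put $y(x)$ into $Y$ for each $x$ marked after $p$, and let $c=\kappa_p(\varnothing,\varnothing)(0)$.

Given $q\ge p$, perform in $\mathcal N$ the pop at $p$ with the empty label, and take $x'\in D$ strictly above its image. By (c) and $(*)$, the leftmost member of length $y(x')$ of the tree computed there equals $c$ on $Y_q$. Since $X_q\subseteq X_{x'}$, its restriction to length $y(q)$ belongs to the tree computed at $q$. ∎

### 4.6. Assembling the model

*Proof of Theorem 4.1.* Build a sequence of machines, starting with Example 2.2, each refining the previous one. By bookkeeping, consider every functional applied to $f$ and finitely many of the strings introduced along the way, in each of three roles.

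- As an enumeration of a set, apply Lemma 2.3 and pass to the cone it provides.
- As a coloring, pass to a cone on which $y$ is bounded if there is one, and otherwise apply Lemma 4.6.
- As a tree, do the same with Lemma 4.7.

At stage $i$, also pass to a cone whose root has all its strings, and its length $\operatorname{len}$, at least $i$ long.

The oracles of the roots converge to a coloring $f$ and infinite sets $Y_0,Y_1,\dots$. In each fixed machine, the images of the later roots form an unbounded chain. In particular, $f$ is stable by Example 2.2. Let $\mathcal I$ be the Turing ideal generated by $f$ and the sets $Y_i$.

Every coloring or infinite binary tree in $\mathcal I$ is computed by a functional which was considered. For that functional, $y$ is unbounded along the chain, so we did not pass to a cone on which it is bounded. One of the sets $Y_i$ is therefore thin for the coloring, or homogeneous for the tree. Hence $\mathcal I$ satisfies $\mathsf{TS}^2$ and $\mathsf{RWKL}$.

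Every set in $\mathcal I$ is enumerated by a functional to which Lemma 2.3 was applied, so it is either finite or not free for $f$. Hence $\mathsf{FS}^2$ fails in $\mathcal I$. ∎
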